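# Proof and line shape of the entanglement resonance in a disordered Bose-Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Bose-Fermi mixture with disorder on the fermions only have found that entanglement grows fastest at an intermediate interspecies coupling $U$. Here we prove that this resonance exists in the full interacting model at strong disorder $h$, and we obtain its line shape. Up to times $\exp(c\ln^3h)$, uniformly in the system size, the entropy grows linearly for $0<|U|<4$ and at most logarithmically for $|U|>4$, in units of the hopping. The rate is an explicit integral that does not depend on the disorder realization. The mechanism is the splitting of bosons at a potential step formed by pinned fermions. We also show that the same scattering damps the beats of the local magnetization exponentially, which accounts for the clean oscillations seen at the resonance.

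*Introduction —* The rate at which an isolated quantum system builds up entanglement is one of its basic dynamical properties, but it can rarely be calculated in the presence of interactions. Mixtures of a clean and a disordered species are especially difficult, since the first can delocalize the second and the second can localize the first [1,2].

For such a mixture, Mendoza-Arenas and Buča reported an entanglement growth resonance [3]. They simulated a domain-wall quench on 24 sites up to time 12. The entropy grew fastest near $U=2$, where the transverse magnetization also oscillated most regularly. They attributed the effect to an interplay of disorder and non-Abelian symmetry. The evidence for the peak was numerical, and its position and height were not derived.

For free fermions, partial transmission through a scatterer is known to generate entanglement at a constant rate [4,5]. Di Pasquale, Rottoli and Alba recently computed the transmission of a potential step, conjectured the corresponding rate, and noted that it vanishes once the bands stop overlapping [6]. Linear growth across an interacting impurity has been observed numerically [7]. Rigorous results on strong disorder include quasi-localization up to times $\exp(c\ln^{2-\epsilon}h)$ [8] and many-body localization under a level-statistics assumption or for special disorder laws [9]. These concern chains with no clean species.

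In this Letter we determine the resonance of Ref. [3] analytically at strong disorder, with the interactions and both hoppings retained. The main tool is an inequality, valid for all parameters, that compares the interacting entropy with a free one. Its error depends only on the number of fermions that cross the interface. We then prove that this number stays small for longer than any power of $h$. We also prove the domain-wall case of the free-fermion conjecture of Ref. [6], and we calculate the envelope of the magnetization oscillations.

*Model and setup —* We take hard-core bosons $b_j$ and spin-1/2 fermions $f_{j\sigma}$ on an open chain $j=-\ell+1,\dots,\ell$ of length $L=2\ell$, with the Hamiltonian of Ref. [3]:

$$
\begin{aligned}
H_{\rm BF}={}&-\sum_j\Big(b_j^\dagger b_{j+1}+\sum_\sigma f^\dagger_{j\sigma}f_{j+1,\sigma}+{\rm H.c.}\Big)+U\sum_j n^{\rm B}_jn^{\rm F}_j\\
&+\sum_j\Big[U_{\rm FF}\,n^{\rm F}_{j\uparrow}n^{\rm F}_{j\downarrow}+\epsilon_jn^{\rm F}_j+\frac B2\big(n^{\rm F}_{j\uparrow}-n^{\rm F}_{j\downarrow}\big)\Big].
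\end{aligned}\tag{1}
$$

The $\epsilon_j$ are independent and uniform on $[0,h]$. Let $\theta_j=1$ for $j\le0$ and $\theta_j=0$ otherwise. Initially each site with $\theta_j=1$ holds one boson and one fermion polarized along $x$, and the other sites are empty.

We write $S(t)$ for the von Neumann entropy of one half of the chain, in bits. The mean numbers of fermions and bosons in the right half are $m(t)$ and $m_{\rm B}(t)$, and $S^x_j=f^\dagger_{j\uparrow}f_{j\downarrow}+{\rm H.c.}$ The binary entropy is $H_2$, and $g(p)=H_2(\min\{p,1/2\})$. The function $g$ is concave and nondecreasing, and $|H_2(p)-H_2(p')|\le g(|p-p'|)$.

*Entanglement growth in a Bose-Fermi mixture —* The spin can be eliminated exactly. The field term commutes with the rest of (1) and generates on-site rotations, which leave $S$ unchanged. The rest is $SU(2)$ invariant, so in the rotating frame only the modes $c_j=(f_{j\uparrow}+f_{j\downarrow})/\sqrt2$ are ever occupied. The term $U_{\rm FF}$ vanishes on these states. Hence $S$ is independent of $B$ and $U_{\rm FF}$, and

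$$
\langle S^x_j(t)\rangle=\langle n^{\rm F}_j(t)\rangle\cos Bt .\tag{2}
$$

For this quench, the only role of the non-Abelian symmetry is to keep the fermions polarized.

We map the bosons to Jordan-Wigner fermions $a_j$, which does not change $S$ because the particle numbers are fixed. Up to a constant, the dynamics is generated by $H=K_0+D+J+W$, where

$$
\begin{aligned}
K_0&=-\sum_j(a_j^\dagger a_{j+1}+{\rm H.c.})+U\sum_j\theta_jn^{\rm B}_j, & D&=\sum_j\epsilon_j(n^{\rm F}_j-\theta_j),\\
J&=-\sum_j(c_j^\dagger c_{j+1}+{\rm H.c.}), & W&=U\sum_j(n^{\rm F}_j-\theta_j)\,n^{\rm B}_j .
\end{aligned}\tag{3}
$$

Thus $K_0$ describes bosons at a step of height $U$. If one fermion moves from site 0 to site 1, the disorder energy changes by $\omega=\epsilon_1-\epsilon_0$, and the bosons evolve with $K_1=K_0+W_1$, where $W_1=U(n_1^{\rm B}-n_0^{\rm B})$. Let $\phi$ be the initial boson state and define

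$$
G(t)=\langle\phi|e^{iK_0t}e^{-iK_1t}|\phi\rangle .
$$

To state the result, put $u=|U|/4$. For $0<u<1$ and $0\le\xi\le1$, let $x\in[u,1]$ solve

$$
\frac{(1-x)^2}{x}=\frac{(1-u)^2}{u}\,(1-\xi^2),\tag{4}
$$

and let $x=0$ when $U=0$. As shown below, $x^2$ is the reflection probability of the step and $\xi$ is a rescaled energy. Define

$$
s(U)=\frac{2(1-u)}{\pi}\int_0^1H_2(x^2)\,d\xi,\qquad I(U)=\frac{2(1-u)}{\pi}\int_0^1(1-x^2)\,d\xi,\tag{5}
$$

$$
\Gamma(U)=\frac{1-u}{\pi}\int_0^1\ln\frac{U^2+(1-|U|x)^2}{U^2x^2+(1-|U|x)^2}\,d\xi .\tag{6}
$$

For $|U|\ge4$ we set $s=I=0$. Both $s$ and $\Gamma$ are strictly positive for $0<|U|<4$, and $s(0)=0$.

**Theorem.** Fix $U_{\max}$ and $0<\gamma<1/3$, and put

$$
\kappa=h^{-1+3\gamma/2},\qquad t_*=\exp(\gamma^2\ln^3h/1200).
$$

There are constants $C,h_0$ and a function $r(t)\to0$ as $t\to\infty$, depending only on $U_{\max}$ and $\gamma$, with the following property. For $h\ge h_0$, with probability at least $1-h^{-\gamma/2}$, statements (i)–(iii) hold simultaneously for all $|U|\le U_{\max}$, $1\le t\le t_*$ and $L\ge24t$.

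(i) The fermions are pinned, $m(t)\le\kappa^2$, and

$$
\Big|\frac{S(t)}t-s(U)\Big|+\Big|\frac{m_{\rm B}(t)}t-I(U)\Big|\le C\kappa\ln h+r(t).\tag{7}
$$

(ii) If $|U|>4$, then

$$
S(t)\le\Big(1+\frac3{|U|-4}\Big)\log_2(24t+2)+C.\tag{8}
$$

(iii) If $t\le h^{1-3\gamma}$, then

$$
\langle S^x_1(t)\rangle=\frac{2\cos Bt}{\omega^2}\Big\{1-{\rm Re}\big[e^{-i\omega t}G(t)\big]+O(t\,h^{3\gamma-1})\Big\}.\tag{9}
$$

Moreover, the function $G$, which does not involve the disorder, obeys

$$
|G(t)|\le e^{-\Gamma(U)t+o(t)}\quad\text{for fixed }0<|U|<4,\tag{10}
$$

$$
|G(t)|\ge1-\min\{|U|t,\;4(1+t)/|U|\}\quad\text{for all }U.\tag{11}
$$

The central step is a comparison with $S_0(t)$, the entropy of the free state $e^{-iK_0t}\phi$. For every disorder realization and all $U$, $L$ and $t$, we claim that

$$
|S(t)-S_0(t)|\le3L\,g\big(\sqrt{\nu/L}\big),\qquad \nu=2m(t)+2|U|\int_0^tm(t')\,dt'.\tag{12}
$$

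The two states need not be close in norm. The proof combines the counting of excitations used in mean-field theory [10] with an entropy continuity argument in the spirit of Ref. [11].

Let $P_t$ be the one-particle projector of the Slater determinant $e^{-iK_0t}\phi$. Let $\mathcal N_t$ count the $a$ particles orthogonal to its range. This operator is transported by $K_0$ and commutes with $D$ and $J$, so in the interacting state

$$
\frac{d}{dt}\langle\mathcal N_t\rangle=U\sum_j\big\langle(n^{\rm F}_j-\theta_j)\,i[n^{\rm B}_j,\mathcal N_t]\big\rangle .
$$

The operator $i[n^{\rm B}_j,\mathcal N_t]$ is the second quantization of a matrix of rank at most two, with eigenvalues $\pm\sqrt{p(1-p)}$ where $p=\langle j|P_t|j\rangle$. Its norm is therefore at most $1/2$. Since $\sum_j\langle|n_j^{\rm F}-\theta_j|\rangle=2m$, we obtain $\langle\mathcal N_t\rangle\le|U|\int_0^tm$.

The cosine-sine decomposition gives orthonormal modes $\alpha_i$ of the left half and $\beta_i$ of the right half such that the range of $P_t$ is spanned by

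$$
e_i=\sqrt{1-\tau_i}\,\alpha_i+\sqrt{\tau_i}\,\beta_i .
$$

Then $S_0=\sum_iH_2(\tau_i)$. We add $\ell$ pairs for the $c$ fermions, formed by the sites $1-j$ and $j$, with $\tau_i=0$. This makes $L$ pairs in all. Let $e_i^\perp$ be the mode of pair $i$ orthogonal to $e_i$, and set

$$
d_i=\langle1-n(e_i)+n(e_i^\perp)\rangle,\qquad p_i=\langle n(\beta_i)\rangle .
$$

Number conservation gives $\sum_id_i=2\langle\mathcal N_t\rangle+2m\le\nu$.

The reduced state of pair $i$ has fidelity at least $1-d_i$ with the pure state in which only $e_i$ is occupied. Hence $|p_i-\tau_i|\le\sqrt{d_i}$. Subadditivity in the modes $e_i,e_i^\perp$ gives $S(\alpha_i\beta_i)\le2g(d_i)$.

Since the total state is pure, $S=S(\beta)=-S(\alpha|\beta)$, where $\alpha$ and $\beta$ denote all left and all right modes. Strong subadditivity holds for fermionic modes [12]. Together with the chain rule it gives $S(\alpha|\beta)\le\sum_iS(\alpha_i|\beta_i)$. Therefore

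$$
\sum_i\big[H_2(p_i)-S(\alpha_i\beta_i)\big]\le S\le\sum_iH_2(p_i).
$$

It follows that $|S-S_0|\le3\sum_ig(\sqrt{d_i})$, and Jensen's inequality proves (12). The Cauchy-Schwarz inequality also gives $|m_{\rm B}-\sum_i\tau_i|\le\sqrt{L\nu}$.

Statement (i) now follows from three facts proved in the Supplementary information.

- Shortening the chain to $\ell=\lceil12t\rceil$ changes $S$ and $m_{\rm B}$ by at most a constant (Sec. S1).
- With the stated probability, $m\le\kappa^2$ for all lengths and all times up to $t_*$ (Sec. S2).
- The free quantities satisfy $S_0/t\to s(U)$ and $\sum_i\tau_i/t\to I(U)$, uniformly for $|U|\le U_{\max}$ (Sec. S3).

On the shortened chain $\nu/L=O(\kappa^2)$, so the right side of (12) is $O(t\kappa\ln h)$. This proves (7).

For (ii) we use energy conservation on the shortened chain. The hopping energy of a bond is bounded in modulus by the mean number of particles on its two sites, by the mean number of holes, and by 1. We use the first bound in the right half, the second in the left half, and the third on the central bond. The total hopping energies are then at most $4m_{\rm B}+1$ and $4m+1$ in modulus.

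The step energy has changed by $-Um_{\rm B}$, while $|\langle D\rangle|\le hm$ and $|\langle W\rangle|\le|U|m$. For large $h$ this gives

$$
(|U|-4)\,m_{\rm B}\le2+(h+|U|+4)\kappa^2\le3 .
$$

Subadditivity over the $2\ell$ modes of the right half, with $H_2(p)\le p\log_2(e/p)$, gives $S\le(m+m_{\rm B})\log_2(2\ell)+\log_2e$. This proves (8). Statement (iii) and the bounds on $G$ are proved in Secs. S3 and S4.

The resonance follows from (5). A weak step transmits almost every boson, and a step higher than the bandwidth transmits none. Only an intermediate step splits bosons between the two halves efficiently. Elementary bounds locate the peak.

- At $U=2$, Eq. (4) gives $1/4\le x^2\le3/4$ for $\xi\le0.979$. Since $H_2(1/4)>0.811$, we have $s(2)>0.252$.
- For $|U|\ge5/2$, the bound $H_2\le1$ gives $s<0.239$.
- For $|U|\le1/2$, we have $x\le1/6$ for $\xi\le0.56$ and $x\le1/4$ for $\xi\le0.79$. Hence $s\le(2/\pi)[0.56H_2(1/36)+0.23H_2(1/16)+0.21]<0.249$.

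So for $U_{\max}\ge2$, large $h$ and large $t\le t_*$, every maximizer of $S(t)$ over $|U|\le U_{\max}$ satisfies $1/2<|U|<5/2$, for every realization covered by the theorem. Among the couplings $0,\,0.5,\,2,\,3,\,5,\,8$ fitted in Ref. [3], $s$ is largest at $2$. It vanishes at $0$, $5$ and $8$, which are the three couplings with the smallest fitted exponents.

The peak is not a transport resonance. At fixed $\xi$ the root $x$ increases with $u$, so the boson current $I$ decreases strictly on $0\le|U|\le4$. Meanwhile fewer than one fermion crosses the interface.

Equation (9) explains the cleanliness of the oscillations. Their envelope beats at frequency $\omega$, with relative depth $|G(t)|$. By (11), the depth is close to one for $|U|\ll1/t$ and for $|U|\gg t$. By (10), it is exponentially small inside the window of linear entanglement growth, where the signal reduces to $2\omega^{-2}\cos Bt$. The scattered bosons record whether the fermion is on site 0 or site 1. The rate (6) has the form known for which-path detection by a point contact [13].

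The theorem is asymptotic in the disorder. Its threshold $h_0$ is very large, and it does not cover the parameters $h=8$, $L=24$ of Ref. [3], so the comparison with those data is qualitative. The inequality (12) has no such restriction. We make no claim about times beyond $t_*$, and we have not shown that $s$ and $\Gamma$ peak at the same coupling.

*Conclusion —* We have proved that the disordered Bose-Fermi mixture has an entanglement growth resonance, with the explicit line shape (5) at strong disorder. Linear growth gives way to at most logarithmic growth when the coupling exceeds the boson bandwidth. Disorder pins the fermionic domain wall, and boson scattering from that wall produces both the entanglement and the damping of the magnetization beats.

By (2), the quantity $m(t)$ in (12) is the oscillation amplitude of the magnetization of the right half. Single-site measurements therefore give rigorous upper and lower bounds on the interacting entropy. It remains open how the entropy grows once the wall begins to move.

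## Supplementary information

### S1. Dependence on the length

Let $\psi(t)$ be the state evolved with $H$. For $j\ge1$, let $Q_j$ project onto configurations with at least one particle at a site $\ge j$. Put $q_j=\|Q_j\psi\|$ and $q_0=1$.

The operator $Q_jH(1-Q_j)$ contains only the two hops from $j-1$ to $j$, and these require site $j-1$ to be occupied. Thus $\dot q_j\le2q_{j-1}$, which gives $q_j\le(2t)^j/j!$. The same bound holds for holes in the left half.

Embed the chain of half-length $\ell$ in that of half-length $\ell+1$ by adding a full site on the left and an empty site on the right. For $\ell\ge12t$, Duhamel's formula bounds the distance between the two evolved states, up to a phase, by

$$
4\int_0^t\frac{(2t')^\ell}{\ell!}\,dt'=\frac{2(2t)^{\ell+1}}{(\ell+1)!}\le2^{-\ell}.
$$

By the Fannes-Audenaert inequality [14], their entropies differ by $O(\ell\,2^{-\ell})$. So do their values of $m_{\rm B}$. Summing over $\ell\ge\lceil12t\rceil$ gives a constant.

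The same recursion applies to a single particle started at site 0 or 1. Its evolutions on the finite and infinite chains differ by $O(2^{-\ell})$ in norm.

### S2. Pinning of the fermions

A fermion configuration is a Young diagram $\lambda$, whose $i$th row is the displacement of the $i$th fermion from the right. Each hop adds or removes one box. If $|\lambda|\le n$, the configuration differs from the initial one only on the sites $-n+1,\dots,n$, and it has at most $n$ fermions in the right half.

Let $N$ be the number of diagrams with $|\lambda|\le n$. For any $y>0$, the generating function of partitions gives

$$
N\le e^{ny}\prod_{k\ge1}(1-e^{-ky})^{-1}\le e^{ny+\pi^2/(6y)},
$$

and hence $N\le e^{3\sqrt n}$. This slow growth is the origin of the scale $\exp(c\ln^3h)$. The same scale appears in Basko's theory of classical disordered chains [15].

Choose

$$
n=\lfloor(\gamma\ln h/12)^2\rfloor,\qquad\Delta=h^{1-\gamma},
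$$

so that $N\le h^{\gamma/4}$. Let $E_\lambda$ be the value of $D$ on $\lambda$. For $\lambda\ne\mu$, the difference $E_\lambda-E_\mu$ contains some $\epsilon_j$ with coefficient $\pm1$, so its probability density is at most $1/h$. By a union bound, all levels with $|\lambda|\le n$ are separated by at least $\Delta$, except with probability $N^2\Delta/h\le h^{-\gamma/2}$. This event does not depend on $U$ or $L$, and we assume it from now on.

Let $\Pi_k$ project onto $|\lambda|=k$, and put $\Pi=\sum_{k\le n}\Pi_k$ and $H'=\Pi H\Pi$. Split $K_0=K_{\rm in}+O+K_{\rm out}$. Here $K_{\rm in}$ contains the terms within the sites $-2n+1,\dots,2n$, and $O$ contains the two bonds leaving this interval, if the chain is that long. On the range of $\Pi$,

$$
H'=H_{\rm in}+O+K_{\rm out},\qquad H_{\rm in}=D+V,\qquad V=K_{\rm in}+W+\Pi J\Pi .
$$

Both $\|K_{\rm in}\|$ and $\|V\|$ are at most $w=C_1n$, where $C_1$ depends only on $U_{\max}$. For large $h$,

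$$
\delta:=4w/\Delta\le h^{-1+9\gamma/8}\le h^{-5/8}.
$$

The spectrum of $H_{\rm in}$ consists of clusters within distance $w$ of the $E_\lambda$. Let $R_\lambda$ be the corresponding spectral projectors.

Write $R_\lambda$ as a resolvent integral over $|z-E_\lambda|=\Delta/2$ and expand in $V$. The term of order $p$ has norm at most $(\delta/2)^p$. A sequence of configurations contributes only if it visits $\lambda$, since otherwise the integrand has no pole inside the contour. Each factor $V$ changes the number of boxes by at most one. Therefore

$$
\|\Pi_kR_\lambda\|\le2\delta^{|k-|\lambda||}.\tag{S1}
$$

Next we show that $R_\lambda$ is almost conserved by $H'$, using nested commutators as in Ref. [16]. Put $R_\lambda^\perp=\Pi-R_\lambda$. On the range of $R_\lambda$ we have $|H_{\rm in}-E_\lambda|\le w$, and on the range of $R^\perp_\lambda$ we have $|H_{\rm in}-E_\lambda|\ge\Delta-w$. Since $\Delta-2w\ge\Delta/2$, every operator $X$ satisfies

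$$
\|R_\lambda XR_\lambda^\perp\|\le\frac2\Delta\,\big\|R_\lambda[H_{\rm in},X]R_\lambda^\perp\big\| .
$$

Apply this $n$ times, starting from $X=O$. In these $n$ commutators only $K_{\rm in}$ contributes, because $D$ and $J$ do not act on bosons and the support does not overlap that of $W$. The $n$-fold commutator thus has norm at most $2(2w)^n$. Since $K_{\rm out}$ commutes with $H_{\rm in}$, we obtain

$$
\|R_\lambda H'R_\lambda^\perp\|\le2\delta^n .
$$

For $\psi'(t)=e^{-iH't}\psi(0)$, this and (S1) imply $\|R_\lambda\psi'\|\le2\delta^{|\lambda|}+2\delta^nt$. Summing over $\lambda$ and using (S1) again gives

$$
\|\Pi_k\psi'\|\le4N(\delta^k+\delta^nt).
$$

The true evolution leaves the range of $\Pi$ only through $(1-\Pi)J\Pi_n$, whose norm is at most $2n+1$. Hence

$$
\zeta:=\|\psi-\psi'\|\le4(2n+1)N\delta^n\,t(1+t).
$$

For large $h$ we have $t_*\le h^{n/8}$. Thus, for $t\le t_*$, the quantities $nN\delta^nt$ and $(1+t)\zeta$ are $O(nNh^{-n/4})$, which is smaller than any power of $1/h$. Also $N\delta\le h^{-1+11\gamma/8}=o(\kappa)$. It follows that

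$$
\|\Pi_1\psi\|\le\kappa/2,\qquad\|(1-\Pi_0-\Pi_1)\psi\|\le\kappa^2 .\tag{S2}
$$

Finally, let $\hat m$ be the fermion number operator of the right half. The current through the central bond has norm one and $\hat m\psi(0)=0$, so $\|\hat m\psi(t)\|\le t$. Diagrams with $|\lambda|>n$ therefore contribute at most $t\zeta$ to $m$. We conclude that

$$
\|\Pi_1\psi\|^2\le\langle n^{\rm F}_1\rangle\le m\le\|\Pi_1\psi\|^2+2n\kappa^4\le\kappa^2 .\tag{S3}
$$

### S3. Scattering at the step

We need a Szegő-type theorem [17] that allows unbounded spectral densities.

**Lemma.** Let $v_1,\dots,v_d\in L^2(\mathbb R;\mathbb C^2)$, let $\sigma$ be a fixed Hermitian $d\times d$ matrix, and let $E$ act by multiplication. Define

$$
M_t=\int_0^te^{-iEt'}\sum_{j,j'}\sigma_{jj'}|v_j\rangle\langle v_{j'}|\,e^{iEt'}dt',\qquad 
\mathsf b(E)=2\pi\sum_{j,j'}\sigma_{jj'}v_j(E)v_{j'}(E)^\dagger .
$$

If $f(y)=y\chi(y)$ with $\chi$ continuous and compactly supported, then

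$$
\lim_{t\to\infty}\frac1t{\rm Tr}f(M_t)=\int\frac{dE}{2\pi}\,{\rm tr}f(\mathsf b(E)).
$$

The convergence is uniform for $v$ in compact sets. It is unaffected by self-adjoint changes of $M_t$ of trace norm $o(t)$.

*Proof.* Both $\|M_t\|_1/t$ and $\int\|\mathsf b\|_1dE$ are $O(\|v\|^2)$. A small uniform change of $\chi$ therefore changes both sides little, and we may take $\chi$ smooth. Then $f$ is Lipschitz, and Lidskii's inequality gives

$$
|{\rm Tr}f(M)-{\rm Tr}f(M')|\le{\rm Lip}(f)\,\|M-M'\|_1 .
$$

This proves the last assertion. Replacing $v$ by $v'$ changes $M_t/t$ in trace norm, and $\mathsf b$ in integrated trace norm, by $O(\|v-v'\|(\|v\|+\|v'\|))$. So it suffices to treat finitely many smooth, compactly supported $v$.

For such $v$, Plancherel's theorem bounds $\|M_t\|$ uniformly in $t$, so we may replace $\chi$ by a polynomial. The matrix $F_{jj'}(t)=\langle v_j|e^{iEt}|v_{j'}\rangle$ is a Schwartz function, and

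$$
{\rm Tr}M_t^p=\int_{[0,t]^p}{\rm tr}\big[\sigma F(t_1-t_2)\cdots\sigma F(t_p-t_1)\big]\,dt_1\cdots dt_p .
$$

After division by $t$, dominated convergence gives the $p$-fold convolution of $\sigma F$ at zero. This equals $\int{\rm tr}\,\mathsf b^p\,dE/2\pi$. ∎

For $\alpha=0,1$, let $\mathcal K_\alpha$ be the one-particle Hamiltonian of $K_\alpha$. Let $P$ project onto the left half, and put $P^{(\alpha)}_t=e^{-i\mathcal K_\alpha t}Pe^{i\mathcal K_\alpha t}$. Then

$$
P^{(\alpha)}_t-P=\int_0^te^{-i\mathcal K_\alpha t'}\mathcal J\,e^{i\mathcal K_\alpha t'}dt',\qquad\mathcal J=i|1\rangle\langle0|-i|0\rangle\langle1| ,\tag{S4}
$$

where $\mathcal J$ is the current through the central bond.

The difference of two projectors of equal rank has as eigenvalues plus and minus the sines of their principal angles. The overlap of the two Slater determinants has modulus equal to the product of the cosines. Thus $P^{(0)}_t-P$ has eigenvalues $\pm\sqrt{\tau_i}$, and

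$$
S_0=\tfrac12{\rm Tr}\,H_2\big((P^{(0)}_t-P)^2\big),\qquad
\ln|G|=\tfrac14{\rm Tr}\ln\big[1-(P^{(1)}_t-P^{(0)}_t)^2\big].\tag{S5}
$$

By Sec. S1, passing to the infinite chain changes (S4) by $O(t2^{-\ell})$ in trace norm. The lemma permits this change. The gauge transformation $(-1)^j$ combined with complex conjugation reverses the sign of $U$, so we take $U\ge0$.

On the infinite chain the asymptotic bands are $[U-2,U+2]$ on the left and $[-2,2]$ on the right. Neither band contains an eigenvalue. Outside them, $\mathcal K_0$ has none either, because $|\Phi(1)/\Phi(0)|$ is less than one for a solution decaying to the right and greater than one for a solution decaying to the left. For $U<4$, the spectrum of $\mathcal K_1$ lies within the union of the bands, so $\mathcal K_1$ also has no eigenvalues.

We use the following standard facts about two-lead scattering without bound states [18].

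- The stationary solutions with a single outgoing wave of flux $1/2\pi$ define an isometry $\mathcal F_\alpha$ into $L^2(\mathbb R;\mathbb C^2)$, with one component for each open channel. It turns $\mathcal K_\alpha$ into multiplication by $E$.
- The scattering matrix is unitary.
- $\mathcal F_0e^{-i\mathcal K_1t}-e^{-iEt}\mathcal F_1$ tends strongly to zero as $t\to+\infty$.

In this representation (S4) has the form required by the lemma, with $v_j=\mathcal F_\alpha|j\rangle$ for $j=0,1$. The symbol $\mathsf b_\alpha(E)$ is the quadratic form giving the current of a stationary solution in terms of its outgoing amplitudes.

This current is the same on every bond, so it vanishes if either channel is closed. If both are open, we evaluate it far to the left as incoming minus outgoing flux. Unitarity then gives

$$
\mathsf b_\alpha=o_\alpha o_\alpha^\dagger-\begin{pmatrix}1&0\\0&0\end{pmatrix},
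$$

where the unit vector $o_\alpha$ contains the reflection and transmission amplitudes for incidence from the left.

Both channels are open for $U-2<E<2$. For $U>0$, write $E=-2\cos q=U-2\cos k$ with $0<k<q<\pi$. Consider the solution equal to $e^{iqj}$ far to the right. For $\alpha=0$, its values at $j=0$ and $j=-1$ are $1$ and $2\cos k-e^{iq}$. For $\alpha=1$, these values increase by $Ue^{iq}$ and $Ue^{2iq}$. For $j\le0$ the solution is therefore $A^+_\alpha e^{ikj}+A^-_\alpha e^{-ikj}$, with

$$
A_0^+=\frac{e^{iq}-e^{-ik}}{2i\sin k},\qquad A_0^-=\frac{e^{ik}-e^{iq}}{2i\sin k},\qquad A_1^\pm=A_0^\pm+Ue^{iq}A_0^\mp .
$$

The outgoing vector is $o_\alpha=(A^-_\alpha,\sqrt{\sin q/\sin k})/A^+_\alpha$.

Put $\varphi_\pm=(q\pm k)/2$ and $x=|A_0^-/A_0^+|=\sin\varphi_-/\sin\varphi_+$. From $u=\sin\varphi_+\sin\varphi_-$ we get $\sin^2\varphi_-=ux$ and $\sin^2\varphi_+=u/x$. Hence

$$
(E-U/2)^2=4\cos^2\varphi_+\cos^2\varphi_-=4(1-ux)(1-u/x).
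$$

The substitution $E=U/2+2(1-u)\xi$, with $|\xi|<1$, turns this into (4).

The eigenvalues of $\mathsf b_0$ are $\pm\sqrt{1-x^2}$, with $x=0$ at $U=0$. Apply the lemma to $f(y)=H_2(y^2)$ and $f(y)=y^2$, cut off outside $[-1,1]$. This gives $S_0/t\to s(U)$ and $\sum_i\tau_i/t\to I(U)$.

The vectors $\mathcal F_0|j\rangle$ have norm one, and they depend continuously on $U$ at every $E$ other than a band edge. They are therefore continuous in $L^2$ and form a compact set for $0\le U\le U_{\max}$. This proves uniformity in $U$.

For $G$, fix $0<U<4$. By the third scattering fact, $P^{(1)}_t-P^{(0)}_t$ has the form in the lemma up to $o(t)$ in trace norm, with $d=4$ and symbol $\mathsf b_1-\mathsf b_0$. The eigenvalues of this symbol are $\pm\det(o_0,o_1)$ in modulus. Since $A_1^+/A_0^+=1-Uxe^{2i\varphi_+}$, we have $|A_1^+/A_0^+|^2=U^2+(1-Ux)^2$, and so

$$
|\det(o_0,o_1)|^2=\frac{\sin q}{\sin k}\,\frac{U^2}{|A_1^+|^2}=\frac{U^2(1-x^2)}{U^2+(1-Ux)^2}\le1-u^2 .
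$$

Take $f(y)=\max\{\ln(1-y^2),\ln u^2\}$ on $[-1,1]$, cut off continuously outside. It majorizes $\ln(1-y^2)$ and agrees with it on the spectrum of the symbol. The lemma and (S5) give $\limsup t^{-1}\ln|G|\le-\Gamma(U)$, which is (10).

### S4. Magnetization beats

Let $\psi_0$ and $\psi_1$ be the boson wave functions attached to the empty and the one-box diagram. Let $\psi_2$ be the sum of those attached to the two diagrams with two boxes. Then

$$
i\dot\psi_0=K_0\psi_0-\psi_1,\qquad i\dot\psi_1=(\omega+K_1)\psi_1-\psi_0-\psi_2 .
$$

By Sec. S2, $\|\psi_1\|\le\kappa$, $\|\psi_2\|\le2\kappa^2$ and $1/|\omega|\le\kappa$. The first equation gives $\psi_0=e^{-iK_0t}\phi+O(t\kappa)$.

Put $Y=1/\omega-W_1/\omega^2$ and $\eta=\psi_1-Y\psi_0$. Direct substitution gives

$$
i\dot\eta-(\omega+K_1)\eta=Y\psi_1-\psi_2-\frac{W_1^2+[K_0,W_1]}{\omega^2}\,\psi_0 .
$$

The right side is $O(\kappa^2)$ uniformly in $L$, because $W_1$ is local. Since $\eta(0)=-\phi/\omega+O(\kappa^2)$, we find

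$$
\psi_1=\frac1\omega\big(e^{-iK_0t}-e^{-i\omega t}e^{-iK_1t}\big)\phi+O\big((1+t)\kappa^2\big).
$$

Take the squared norm and use (2) and (S3). Since $|\omega|\le h$, $h\kappa^2=h^{3\gamma-1}$ and $nh\kappa^2\le1$ for large $h$, this gives (9).

It remains to prove (11). Duhamel's formula gives $|G-1|\le\|W_1\|t\le|U|t$.

For the other bound, let $\phi'$ be $\phi$ with one boson moved from site 0 to site 1, and put $\mathcal E_\alpha=\langle\phi|K_\alpha|\phi\rangle$. Then $(K_\alpha-\mathcal E_\alpha)\phi=-\phi'$. Also $(K_\alpha-\mathcal E_\alpha)\phi'=\mp U\phi'$ plus hopping terms of norm at most $\sqrt3$, with the upper sign for $\alpha=0$. Hence

$$
\|(K_\alpha-\mathcal E_\alpha)(\phi\mp\phi'/U)\|\le\sqrt3/|U| .
$$

Each state $e^{-iK_\alpha t}\phi$ therefore lies within $(2+\sqrt3\,t)/|U|$ of $e^{-i\mathcal E_\alpha t}\phi$. This gives $|G|\ge1-4(1+t)/|U|$ and completes the proof.
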